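\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\link}{link}

\begin{document}

\title{Tits alternatives for group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Strong Tits Alternative passes from a group to its extensions whenever the kernel is finitely generated and virtually embeds in a right angled Artin group or, more generally, in a graph product of virtually polycyclic groups. Consequently, if a group has a normal series whose factors are free groups of finite rank or surface groups, then each of its subgroups is virtually polycyclic or large. The result applies to iterated surface bundles, fiber-type arrangement groups, the classical spherical Artin groups, mapping class groups in genus at most two, and mapping tori of right angled Artin groups.
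\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theorem of J. Tits \cite{Tits} sorts finitely generated linear groups into those that are virtually solvable and those that contain the free group $\F_2$. In several families the groups of the second kind are \emph{large}: some subgroup of finite index maps onto $\F_2$. G. Noskov and E. Vinberg \cite{NV} proved this for subgroups of Coxeter groups. Y. Antol\'in and A. Minasyan \cite{AM} showed that, under natural assumptions, the stronger dichotomy is preserved by graph products. We use their terminology.

\begin{df}
Let $\mathcal C$ be a class of groups and $\mathcal I$ a collection of cardinals. A group is \emph{$\mathcal I$-generated} if it can be generated by at most $\lambda$ elements for some $\lambda\in\mathcal I$. A group satisfies the \emph{Strong Tits Alternative relative to $(\mathcal I,\mathcal C)$} if each of its $\mathcal I$-generated subgroups lies in $\mathcal C$ or is large.
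\end{df}

This paper is about the behaviour of that alternative under extensions. For the classical alternative there is nothing to prove, since a free subgroup of the kernel is a free subgroup of the whole group. A free \emph{quotient} of the kernel, on the other hand, has no reason to extend. Even for a group $\F_n\rtimes\Z$ with $n\ge2$ largeness is a deep fact. It is due to J. Button \cite{But} when the group contains $\Z^2$, and to M. Hagen, D. Wise and I. Agol \cite{HaW,Agol} when it does not. Moreover, a subgroup of an extension will usually meet the kernel in an infinitely generated group.

Our main result is the following.

\begin{thmA}
Let $\mathcal C$ be either the class of virtually polycyclic groups or the class of virtually solvable groups, and let $\mathcal I$ be a collection of cardinals. Let $N$ be a finitely generated normal subgroup of a group $G$, and suppose that a finite index subgroup of $N$ embeds in a graph product of virtually polycyclic groups. If $G/N$ satisfies the Strong Tits Alternative relative to $(\mathcal I,\mathcal C)$, then so does $G$.
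\end{thmA}

Nothing is assumed about the action of $G$ on $N$, and the extension need not split.

We call a group \emph{virtually special} if it has a finite index subgroup that embeds in a finitely generated right angled Artin group. Free groups of finite rank, surface groups, finitely generated Coxeter groups \cite{HW2} and cocompactly cubulated hyperbolic groups \cite{Agol,HW1} are of this kind. Theorem A can be iterated.

\begin{cor}\label{cor:series}
Let $G=G_0\geqslant G_1\geqslant\dots\geqslant G_n=\{1\}$ be normal subgroups of $G$ such that every factor $G_{i-1}/G_i$ is finitely generated and virtually special. Then every subgroup of $G$ is virtually polycyclic or large.
\end{cor}

Many groups arising in topology and algebraic geometry have such a series.

\begin{cor}\label{cor:list}
In each of the following groups, every subgroup is virtually polycyclic or large:
\begin{enumerate}
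\item[(i)] groups $N\rtimes\Z$, where $N$ is a finitely generated subgroup of a right angled Artin group or of a Coxeter group;
\item[(ii)] fundamental groups of iterated bundles of compact aspherical surfaces, braid groups of such surfaces, and fundamental groups of complements of fiber-type hyperplane arrangements;
\item[(iii)] Artin groups of types $A_n$, $B_n$, $D_n$, $F_4$ and $I_2(m)$;
\item[(iv)] mapping class groups of orientable surfaces of genus at most two with finitely many punctures;
\item[(v)] finitely generated subgroups of $\Out(\F_n)$ all of whose elements grow polynomially.
\end{enumerate}
\end{cor}

For comparison, C. Leininger and D. Margalit \cite{LM} proved that two elements of a pure braid group either commute or generate a free group.

Theorem A comes from a largeness criterion which applies to any finitely generated kernel.

\begin{df}
A subgroup $K$ of a group $N$ is \emph{visible in $N$} if there are a finite index subgroup $N_0\leqslant N$ and a homomorphism $f$ from $N_0$ to a free group such that $f(K\cap N_0)$ is non-abelian.
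\end{df}

\begin{thmB}
Let $N$ be a finitely generated normal subgroup of a group $G$, and let $H\leqslant G$. If $H\cap N$ is visible in $N$ and $H/(H\cap N)$ does not contain $\F_2$, then $H$ is large.
\end{thmB}

The proof alternates between two operations. The first replaces $N$ by a free group or a surface group on which $H$ still acts. It rests on the fact that $N$ has only finitely many maximal limit quotients, so that each of them is virtually invariant. The second absorbs one element of $H$ into the kernel, replacing $N$ by a mapping torus in which $H\cap N$ is again visible. After the first operation $H/(H\cap N)$ may be taken to be virtually abelian, and each round then lowers its rank by one.

We rely on the theory of limit groups, on the structure of automorphisms of free groups, and on the cubulation theorem of F. Dahmani, S. Krishna and J. P. Mutanguha \cite{DKM}. The use of separable edge groups to produce free quotients goes back to A. Lubotzky \cite{Lub}. Dehn fillings of free-by-cyclic groups were used, for a different purpose, in \cite{DHKT}.

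The method has limits. It does not decide whether Theorem A holds for free kernels of infinite rank, or whether Corollary \ref{cor:series} holds for series that are only subnormal. It does not reach the Artin groups of types $E$ and $H$.

Section \ref{S:prelim} lists the results that we quote. In Section \ref{S:trees} we obtain visible subgroups from actions on trees and apply this to graph products. The two operations are the subject of Sections \ref{S:reduction} and \ref{S:tori}. The theorems and corollaries are proved in Section \ref{S:proofs}. Section \ref{S:examples} gives examples concerning their hypotheses and conclusions.

\section{Preliminaries}\label{S:prelim}

\subsection{Visible subgroups}
A finite index subgroup of a non-abelian free group is non-abelian. This gives the following facts at once.

\begin{rem}\label{rem:vis}
Let $K\leqslant N$.
\begin{enumerate}
\item[(a)] If $K$ is visible in $N$ and $K\leqslant M\leqslant N$, then $K$ is visible in $M$, $M$ is visible in $N$, and $M$ is large.
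\item[(b)] If $K$ is visible in $N$, then so is every finite index subgroup of $K$. If $N_1$ has finite index in $N$, then $K$ is visible in $N$ if and only if $K\cap N_1$ is visible in $N_1$.
\item[(c)] If $\varphi\colon N\to N'$ is a homomorphism and $\varphi(K)$ is visible in $N'$, then $K$ is visible in $N$.
\end{enumerate}
\end{rem}

Recall also that every finite index subgroup of a finitely generated group contains a characteristic subgroup of finite index.

\subsection{Limit groups}
A \emph{limit group} is a finitely generated group $L$ such that every finite subset of $L$ is mapped injectively by some homomorphism to a free group. Hence every non-abelian subgroup of $L$ is visible in $L$ and maps onto $\F_2$. Non-abelian limit groups have trivial center. Finitely generated subgroups of limit groups are separable, that is, they are intersections of finite index subgroups \cite{Wil}.

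By a \emph{surface group} we will from now on mean the fundamental group of a closed orientable surface of genus at least two. Surface groups are limit groups.

\begin{thm}[\cite{BMR,Sela}]\label{thm:MR}
Every finitely generated group $N$ has normal subgroups $R_1,\dots,R_m$ such that each $N/R_i$ is a limit group and every homomorphism from $N$ to a free group kills some $R_i$.
\end{thm}

\begin{rem}\label{rem:perm}
Discard redundant subgroups, so that no $R_i$ contains another. Then $\Aut(N)$ permutes $R_1,\dots,R_m$. Indeed, suppose that $N/R$ is a limit group. If there were elements $r_i\in R_i-R$ for all $i$, some homomorphism to a free group would kill none of them, which is impossible. So the $R_i$ are exactly the minimal normal subgroups with limit quotient.
\end{rem}

Limit groups are torsion-free and hyperbolic relative to their maximal non-cyclic abelian subgroups \cite{Dah}. The canonical JSJ tree of such a group has the following properties.

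\begin{thm}[{\cite[Sections 3 and 4]{GL}}]\label{thm:JSJ}
Let $L$ be a freely indecomposable non-abelian limit group. Then $L$ acts on a tree $T$, possibly a point, with finite quotient and finitely generated abelian edge stabilizers. The action extends from $L\cong\Inn(L)$ to $\Aut(L)$. If the stabilizer $L_v$ of a vertex $v$ is non-abelian, then either $L_v$ is the fundamental group of a compact surface, or the stabilizer of $v$ in $\Aut(L)$ has finite image in $\Out(L_v)$.
\end{thm}

\subsection{Automorphisms of free groups and surface groups}

\begin{thm}[\cite{BFH1,BFH2,BFH3,BLM,McC}]\label{thm:out}
Let $N$ be a free group of finite rank or a surface group. A subgroup of $\Out(N)$ that does not contain $\F_2$ is finitely generated and virtually abelian.
\end{thm}

Let $N$ be free of finite rank at least two. An element $\Phi\in\Out(N)$ \emph{grows polynomially} if, for each conjugacy class $c$, the cyclically reduced length of $\Phi^n(c)$ is bounded by a polynomial in $n$. In that case a power of $\Phi$ has an upper triangular representative on a filtered graph \cite{BFH1,BFH2}. Collapsing all edges but the top one gives the next statement.

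\begin{thm}\label{thm:PG}
If $\Phi$ grows polynomially, then for some $k\ge1$ the group $N\rtimes_{\Phi^k}\Z$ acts on a tree on which $N$ acts with finite quotient, with trivial edge stabilizers and without a fixed vertex.
\end{thm}

For a general $\Phi$, a subgroup of $N$ is \emph{polynomial} if some automorphism representing a positive power of $\Phi$ preserves it and grows polynomially on it. Let $\mathcal P(\Phi)$ be the set of non-trivial maximal polynomial subgroups. It is the same for all positive powers of $\Phi$. It is preserved by every automorphism whose outer class commutes with $\Phi$.

\begin{thm}[\cite{Lev,Gh,DL,DK}]\label{thm:EG}
Suppose that $\Phi$ does not grow polynomially. Then $\mathcal P(\Phi)$ consists of the conjugates of finitely many finitely generated subgroups $P_1,\dots,P_m$, $m\ge0$, which form a malnormal family. If $\Phi$ fixes the conjugacy class of each $P_i$, then $M=N\rtimes_\Phi\Z$ is hyperbolic relative to the normalizers $M_i$ of the $P_i$ in $M$. These satisfy $M_i\cap N=P_i$ and $NM_i=M$.
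\end{thm}

The first assertion is due to G. Levitt, and the second was first stated by F. Gautero and M. Lustig. Malnormality also implies that $N$ is hyperbolic relative to $P_1,\dots,P_m$ \cite[Thm. 7.11]{Bow}.

\subsection{Dehn filling and cubulation}
We use three standard facts about relatively hyperbolic groups \cite{Osin0,Osin1}. Peripheral subgroups are almost malnormal. A finitely generated group that is hyperbolic relative to hyperbolic subgroups is hyperbolic. Finally, an element $a$ of infinite order that is not conjugate into a peripheral subgroup lies in a unique maximal virtually cyclic subgroup $E(a)$, and $E(a)$ may be added to the peripheral collection.

\begin{thm}[{\cite[Thm. 1.1]{Osin2}; see also \cite{GM}}]\label{thm:fill}
Let $M$ be hyperbolic relative to $M_1,\dots,M_m$, and let $S\subset M$ be finite. There is a finite set $X\subset M-\{1\}$ with the following property. Let $R_i\lhd M_i$ be disjoint from $X$, and let $\overline M$ be the quotient of $M$ by the normal closure of $\bigcup_iR_i$. Then each $M_i/R_i$ embeds in $\overline M$, the group $\overline M$ is hyperbolic relative to these subgroups, and $M\to\overline M$ is injective on $S$.
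\end{thm}

\begin{thm}[\cite{DKM,Agol,HW1}]\label{thm:DKM}
If both $N$ and $N\rtimes\Z$ are hyperbolic groups, then $N\rtimes\Z$ is virtually special.
\end{thm}

Here $N$ may have torsion. The paper \cite{DKM} provides a proper cocompact action on a CAT(0) cube complex, and \cite{Agol,HW1} turn it into a virtual embedding in a right angled Artin group.

\section{Visible subgroups of graph products}\label{S:trees}

All actions on trees are without inversions, which can be arranged by subdividing.

\begin{lemma}\label{lem:dich}
Suppose that a group $K$ contains $\F_2$ and acts on a tree with abelian edge stabilizers. Then either $K$ fixes exactly one vertex, or $K$ contains a copy of $\F_2$ that acts freely.
\end{lemma}

\begin{proof}
Suppose that $K$ fixes an end. The elements that fix pointwise some ray to this end form a normal subgroup with cyclic quotient. This subgroup is a directed union of subgroups of edge stabilizers, so it is abelian. If instead $K$ preserves a line, then $K$ has an abelian normal subgroup whose quotient embeds in the infinite dihedral group. In both cases $K$ would be solvable, so neither case occurs.

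By the classification of actions on trees \cite{CM}, $K$ therefore fixes a vertex or contains a freely acting copy of $\F_2$. It cannot fix two vertices, because it would then fix an edge and be abelian.
\end{proof}

An action of a group $N$ on a tree $T$ determines an epimorphism $N\to\pi_1(N\backslash T)$ onto the fundamental group of the quotient graph. It sends $g$ to the projection of the path from $o$ to $go$, where $o$ is a base vertex. Its kernel is generated by the vertex stabilizers \cite[I.5.4]{Serre}.

\begin{lemma}\label{lem:tree}
Let a finitely generated group $N$ act on a tree $T$ with separable edge stabilizers. Suppose that $K\leqslant N$ contains a copy of $\F_2$ that acts freely.
\begin{enumerate}
\item[(i)] There is a characteristic finite index subgroup $N_0\leqslant N$ such that $K\cap N_0$ has non-abelian image in $\pi_1(N_0\backslash T)$. In particular, $K$ is visible in $N$.
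\item[(ii)] If $N\backslash T$ is finite and the action extends to a group $G$ in which $N$ is normal, then $K$ is visible in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\leqslant K$ be a freely acting copy of $\F_2$, and let $T_F$ be its minimal subtree. The graph $F\backslash T_F$ is finite. Hence there are finitely many $F$-orbits of pairs $(e,e')$ of distinct oriented edges of $T_F$ with the same origin. Choose a representative of each orbit.

If a representative satisfies $e'=ge$ with $g\in N$, then $g$ is not in the stabilizer $N_e$. By separability there is a characteristic finite index subgroup $N_0$ such that $g\notin N_0N_e$ in each of these finitely many cases. Thus $e'\notin N_0e$ for every representative. As $N_0$ is normal, the same holds for all the pairs.

This says that the map of graphs $(F\cap N_0)\backslash T_F\to N_0\backslash T$ is an immersion, so it is injective on fundamental groups. The fundamental group of its source is $F\cap N_0$, which is non-abelian. This proves (i).

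For (ii), note that $N_0\lhd G$, so $G$ acts on the finite graph $N_0\backslash T$. The kernel $G_0$ of this action has finite index in $G$ and contains $N_0$. Moreover $G_0\backslash T=N_0\backslash T$, and the epimorphism $G_0\to\pi_1(G_0\backslash T)$ extends the one in (i).
\end{proof}

For a graph product $G$ over a graph $\Gamma$ and a subset $S\subseteq V\Gamma$, let $G_S$ be the subgroup generated by the vertex groups $G_v$ with $v\in S$. It is a retract of $G$ and is itself a graph product. The Structure Theorem \cite[Thm. 4.1]{AM} states the following. If $\Gamma$ is finite, has at least two vertices and is not a join, then every subgroup $K\leqslant G$ has one of these properties:
\begin{itemize}
\item $K$ is conjugate into $G_S$ for some $S\subsetneq V\Gamma$;
\item $K$ is infinite cyclic or infinite dihedral;
\item for each $S\subsetneq V\Gamma$, some copy of $\F_2$ in $K$ meets every conjugate of $G_S$ trivially.
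\end{itemize}

\begin{prop}\label{prop:GP}
Let $G$ be a graph product of virtually polycyclic groups over a finite graph $\Gamma$. Then every subgroup $K\leqslant G$ is virtually polycyclic or visible in $G$.
\end{prop}

\begin{proof}
We use induction on $|V\Gamma|$, the case $|V\Gamma|\le1$ being trivial. Assume that $K$ is not virtually polycyclic.

If $\Gamma$ is a join, then $G$ is the direct product of two smaller graph products, and one of the two projections of $K$ is not virtually polycyclic. If $K$ lies in a conjugate of $G_S$ with $S\ne V\Gamma$, then the retraction onto this conjugate fixes $K$. In both cases the claim follows from the induction hypothesis and Remark \ref{rem:vis}(c).

Otherwise choose a vertex $v$, and put $A=V\Gamma-\{v\}$ and $C=\link(v)$. Let $T$ be the Bass--Serre tree of the splitting
\[G=G_A*_{G_C}(G_C\times G_v).\]
The Structure Theorem gives a copy $F$ of $\F_2$ in $K$ that meets all conjugates of $G_A$ trivially. So $F$ acts on $T$ with trivial edge stabilizers. If $F$ fixed a vertex, it would lie in a conjugate of $G_C\times G_v$ and would embed in $G_v$, which is impossible. By Lemma \ref{lem:dich}, $F$ contains a freely acting copy of $\F_2$.

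The group $G$ is finitely generated and residually finite \cite{Green}, and retracts of residually finite groups are separable. Hence Lemma \ref{lem:tree}(i) shows that $K$ is visible.
\end{proof}

A finitely generated subgroup of a graph product lies in $G_S$ for some finite $S$. Together with Remark \ref{rem:vis} this yields the following.

\begin{cor}\label{cor:vis}
Suppose that a finitely generated group $N$ has a finite index subgroup which embeds in a graph product of virtually polycyclic groups. Then every subgroup of $N$ is virtually polycyclic or visible in $N$.
\end{cor}

\section{Reduction to free groups and surface groups}\label{S:reduction}

\begin{df}
A pair $(N,H)$ of subgroups of some group is \emph{admissible} if $N$ is finitely generated, $H$ normalizes $N$, and $H\cap N$ is visible in $N$. We will always write $K=H\cap N$ and $Q=H/K$.
\end{df}

By Remark \ref{rem:vis}, each of the following \emph{moves} turns an admissible pair into another one.
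\begin{enumerate}
\item[(M1)] Replace $H$ by a finite index subgroup.
\item[(M2)] Replace $N$ by a characteristic finite index subgroup.
\item[(M3)] Replace $N$ by a finitely generated subgroup that contains $K$ and is normalized by $H$.
\item[(M4)] Replace $(N,H)$ by $(N/R,HR/R)$, where $R\leqslant N$ is normal in $NH$ and $KR/R$ is visible in $N/R$.
\end{enumerate}

\begin{rem}\label{rem:moves}
If $H$ is large after a move, then it was large before. Moves (M3) and (M4) do not change $Q$; for (M4) this holds because $HR\cap N=KR$. Move (M1) replaces $Q$ by a finite index subgroup, and (M2) replaces it by an extension with finite kernel. Thus the moves preserve the property that $Q$ does not contain $\F_2$. They also preserve the property that $Q$ is virtually $\Z^r$.
\end{rem}

\begin{prop}\label{prop:reduce}
Let $(N,H)$ be admissible. Then either $H$ is large, or finitely many moves lead to a pair in which $N$ is a non-abelian free group or a surface group.
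\end{prop}

\begin{proof}
\emph{Step 1: we may assume that $N$ is a limit group.}
After (M2) there is a homomorphism $f$ from $N$ to a free group with $f(K)$ non-abelian. It kills one of the subgroups $R_i$ of Theorem \ref{thm:MR}. By Remark \ref{rem:perm} and (M1) we may assume that $H$ normalizes this $R_i$; the group $f(K)$ remains non-abelian. So the image of $K$ in the limit group $N/R_i$ is non-abelian, and hence visible. Apply (M4).

\smallskip
\emph{Step 2: we may assume that $N$ is freely indecomposable.}
Write $N=L_1*\dots*L_p*F$, where $F$ is free and the $L_i$ are non-cyclic and freely indecomposable. By the Kurosh subgroup theorem, $\Aut(N)$ permutes the conjugates of the $L_i$. Let $T$ be an $N$-tree with trivial edge stabilizers whose non-trivial vertex stabilizers are these conjugates. We apply Lemma \ref{lem:dich} to $K$.

Suppose that $K$ contains a freely acting copy of $\F_2$, and take $N_0$ from Lemma \ref{lem:tree}(i). The kernel $R$ of $N_0\to\pi_1(N_0\backslash T)$ is generated by the subgroups $N_0\cap gL_ig^{-1}$, $g\in N$. It is therefore characteristic in $N$. Moves (M2) and (M4) replace $N$ by the non-abelian free group $N_0/R$, and we are done.

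Otherwise $K$ lies in exactly one conjugate of one of the $L_i$. Since $H$ normalizes $K$, it normalizes this conjugate. Apply (M3).

\smallskip
\emph{Step 3.}
Now let $T$ be the tree of Theorem \ref{thm:JSJ}. The group $NH$ acts on it through $\Aut(N)$, and the edge stabilizers in $N$ are separable. If $K$ contains a freely acting copy of $\F_2$, then $K$ is visible in $NH$ by Lemma \ref{lem:tree}(ii), and so $H$ is large.

Otherwise, by Lemma \ref{lem:dich}, $K$ fixes exactly one vertex $v$. Then $H$ fixes $v$ and normalizes the non-abelian group $N_v$. If $N_v$ is the fundamental group of a compact surface, apply (M3), followed by (M2) when the surface is closed and non-orientable. This gives a free group or a surface group.

In the remaining case a finite index subgroup $H_0\leqslant H$ acts on $N_v$ by inner automorphisms. We obtain a homomorphism $H_0\to\Inn(N_v)\cong N_v$ whose image contains $K\cap H_0$. This image is a non-abelian subgroup of a limit group, so it maps onto $\F_2$. Thus $H$ is large.
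\end{proof}

\section{Visibility in mapping tori}\label{S:tori}

\begin{prop}\label{prop:tori}
Let $(N,H)$ be an admissible pair in which $N$ is a free group or a surface group and $Q$ is abelian. Let $h\in H$ have infinite order in $Q$. Then there are $k\ge1$ and a finitely generated subgroup $V$, normalized by $H$, such that $K\leqslant V\leqslant N$ and $K$ is visible in $V\gen{h^k}$.
\end{prop}

\begin{proof}
Let $\Phi\in\Out(N)$ be the class of conjugation by $h$. Since $N\cap\gen h=\{1\}$, we have $N\gen h\cong N\rtimes_\Phi\Z$. Since $[H,H]\leqslant K\leqslant N$, the image of $H$ in $\Out(N)$ commutes with $\Phi$. We are free to replace $h$ by a positive power and to apply (M3), neither of which changes $H$ or $K$.

\smallskip
\emph{Case 1: $N$ is free and $\Phi$ grows polynomially.}
An intersection of free factors is a free factor, so there is a smallest free factor $V$ of $N$ containing $K$. It is normalized by $H$, and $h$ acts on it with polynomial growth.

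Take $k$ and a $V\gen{h^k}$-tree as in Theorem \ref{thm:PG}. The vertex stabilizers in $V$ are proper free factors, so $K$ fixes no vertex. By Lemmas \ref{lem:dich} and \ref{lem:tree}(ii), $K$ is visible in $V\gen{h^k}$.

\smallskip
\emph{Case 2: $N$ is free and $\Phi$ does not grow polynomially.}
We use the notation of Theorem \ref{thm:EG}. After passing to a power of $h$, we may assume that $\Phi$ fixes the conjugacy class of each $P_i$. The group $H$ permutes $\mathcal P(\Phi)$.

Suppose first that $K\leqslant P$ for some $P\in\mathcal P(\Phi)$. By malnormality $P$ is unique, so $H$ normalizes it. Also $P$ is its own normalizer in $N$. Hence any two representatives of a power of $\Phi$ that preserve $P$ induce the same element of $\Out(P)$. It follows that $h$ acts on $P$ with polynomial growth, and (M3) takes us to Case 1.

Suppose now that no member of $\mathcal P(\Phi)$ contains $K$. We claim that some $a\in K-\{1\}$ lies in no member of $\mathcal P(\Phi)$. If not, there are non-trivial $x,y\in K$ lying in distinct members $P$ and $P'$. In the Cayley tree of $N$, the minimal subtrees of distinct members of $\mathcal P(\Phi)$ have intersections of uniformly bounded diameter, because the $P_i$ are finitely generated and form a malnormal family. As $n$ grows, the axis of $x^ny^n$ shares arbitrarily long segments with the axis of $x$ and with the axis of $y$. For large $n$, a member containing $x^ny^n$ would therefore equal both $P$ and $P'$. This proves the claim.

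Since $K$ is a non-abelian free group, we can choose $b\in K$ with $[a,b]\ne1$.

Put $M=N\gen h$. As $NM_i=M$ and $M_i\cap N=P_i$, the element $a$ is not conjugate into any $M_i$. Hence $M$ is hyperbolic relative to $M_1,\dots,M_m,E(a)$. The subgroup $E(a)$ is infinite cyclic, because $M$ is torsion-free.

We apply Theorem \ref{thm:fill} twice: to $M$ with this peripheral collection and $S=\{1,[a,b]\}$, and to $N$ with the collection $P_1,\dots,P_m$. Choose characteristic finite index subgroups $R_i\leqslant P_i$ that avoid both of the resulting finite sets. Then $R_i\lhd M_i$. In $E(a)$ we choose the trivial subgroup. Since $M=NM_i$, the normal closures of $\bigcup_iR_i$ in $M$ and in $N$ coincide. Denoting quotients by bars, we get
\[\overline M=\overline N\rtimes\Z.\]
The group $\overline N$ is hyperbolic relative to the finite groups $P_i/R_i$. The group $\overline M$ is hyperbolic relative to the virtually cyclic groups $M_i/R_i$ and $\overline{E(a)}\cong\Z$. So both are hyperbolic, and $\overline M$ is virtually special by Theorem \ref{thm:DKM}.

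The image $\overline K$ is not virtually cyclic. Otherwise $\bar b$ would normalize a non-trivial subgroup of $\gen{\bar a}$, and so would lie in $\overline{E(a)}$ by almost malnormality. This contradicts $[\bar a,\bar b]\ne1$. Since $\overline M$ is hyperbolic, $\overline K$ contains $\F_2$. By Corollary \ref{cor:vis} it is visible in $\overline M$, and hence $K$ is visible in $M$. We take $V=N$.

\smallskip
\emph{Case 3: $N$ is a surface group.}
After squaring $h$, we may regard $\Phi$ as an orientation preserving mapping class. We use the Nielsen--Thurston classification (see \cite{FM}).

If $\Phi^k=1$, then $N\gen{h^k}\cong N\times\Z$ retracts onto $N$, so $K$ is visible in it. If $\Phi$ is pseudo-Anosov, then $N\gen h$ is hyperbolic by Thurston's theorem. In this case $K$ is visible in $N\gen h$ by Theorem \ref{thm:DKM} and Corollary \ref{cor:vis}.

Otherwise the canonical reduction system of $\Phi$ is non-empty \cite{BLM}. It is preserved by the centralizer of $\Phi$, so $NH$ acts on the dual tree. The action of $N$ has finite quotient, cyclic edge stabilizers and finitely generated free vertex stabilizers. If $K$ contains a freely acting copy of $\F_2$, then it is visible in $N\gen h$ by Lemma \ref{lem:tree}(ii). If not, $K$ fixes exactly one vertex $v$, and $H$ normalizes $N_v$. Then (M3) takes us to Case 1 or Case 2.
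\end{proof}

\section{Proofs of Theorems A and B}\label{S:proofs}

\begin{lemma}\label{lem:ab}
If $(N,H)$ is admissible and $Q$ is virtually $\Z^r$, then $H$ is large.
\end{lemma}

\begin{proof}
We argue by induction on $r$, for all admissible pairs at once. If $r=0$, then $K$ has finite index in $H$, and $K$ is large by Remark \ref{rem:vis}(a).

Let $r\ge1$. By Proposition \ref{prop:reduce} and Remark \ref{rem:moves} we may assume that $N$ is a free group or a surface group. After (M1) we may also assume that $Q\cong\Z^r$. Choose $h\in H-K$, take $V$ and $k$ from Proposition \ref{prop:tori}, and put $N_1=V\gen{h^k}$.

The group $N_1$ is finitely generated. It is normalized by $H$, because $H$ normalizes $V$ and $[H,h^k]\subseteq K\leqslant V$. The intersection $H\cap N_1=K\gen{h^k}$ contains $K$, so it is visible in $N_1$. Thus $(N_1,H)$ is admissible. Since $H/(H\cap N_1)$ is virtually $\Z^{r-1}$, the induction hypothesis shows that $H$ is large.
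\end{proof}

\begin{proof}[Proof of Theorem B]
The pair $(N,H)$ is admissible and $Q$ does not contain $\F_2$. By Proposition \ref{prop:reduce} and Remark \ref{rem:moves} we may assume that $N$ is a non-abelian free group or a surface group. In particular $N\cong\Inn(N)$.

Let $H'$ be the image of $H$ in $\Aut(N)$. The intersection $H'\cap\Inn(N)$ contains the image of $K$, so the pair $(\Inn(N),H')$ is admissible. The group $H'/(H'\cap\Inn(N))$ is a subgroup of $\Out(N)$. It is also a quotient of $Q$, so it does not contain $\F_2$. By Theorem \ref{thm:out} it is virtually $\Z^r$ for some $r$. Lemma \ref{lem:ab} shows that $H'$ is large, and therefore so is $H$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $H\leqslant G$ be $\mathcal I$-generated and put $K=H\cap N$. Then $H/K$ is an $\mathcal I$-generated subgroup of $G/N$. If it is large, so is $H$. We may thus assume that $H/K\in\mathcal C$, and in particular that $H/K$ does not contain $\F_2$.

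By Corollary \ref{cor:vis}, $K$ is virtually polycyclic or visible in $N$. In the first case $H\in\mathcal C$, since $\mathcal C$ is closed under extensions. In the second case $H$ is large by Theorem B.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:series}]
The group $G$ is countable. Let $\mathcal I$ consist of the countable cardinals, and apply Theorem A to $G_{i-1}/G_i\lhd G/G_i$ for $i=1,\dots,n$ in turn.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
The conclusion passes to subgroups and to finite index overgroups. Part (i) is a direct application of Theorem A and \cite{HW2}.

In (ii), after passing to pure braid groups, each space is the top of a tower of fibrations whose fibers are aspherical surfaces of finite type. For configuration spaces this is the Fadell--Neuwirth tower, and for arrangements see \cite{FR}. The kernels of the maps to the fundamental groups of the lower levels form a series as in Corollary \ref{cor:series}.

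For the types listed in (iii), E. Brieskorn \cite{Bri} gave such a tower for the complement of the reflection arrangement. Its fundamental group has finite index in the Artin group.

For (iv), consider pure mapping class groups. The Birman exact sequence and Theorem A reduce the claim to the sphere with three punctures, the torus with one puncture and the closed surface of genus two. In the first two cases the group is virtually free. In the third, by the Birman--Hilden theorem, its quotient by a subgroup of order two is the mapping class group of the sphere with six punctures (see \cite{FM}). That group has already been covered, and Theorem A applies once more.

In (v), a finite index subgroup embeds in the group of upper triangular homotopy equivalences of a filtered graph, taken up to homotopy relative to the vertices \cite{BFH2}. Deleting the top edge maps this group to the corresponding group for a smaller graph. The kernel is the direct product of two free groups of finite rank, which record the paths attached at the two ends of the deleted edge. Now use Theorem A and induction on the number of edges.
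\end{proof}

\section{Three examples}\label{S:examples}

The first example shows that finite generation of the kernel cannot be omitted from either theorem.

\begin{Ex}
Let $G=\F_2\wr\Z=N\rtimes\gen t$, where $N=\bigoplus_{i\in\Z}A_i$ and $A_i\cong\F_2$. Then $N$ is a right angled Artin group of infinite rank, and $G$ is finitely generated and not virtually solvable.

Suppose that a finite index normal subgroup $G_0$ maps onto a non-abelian free group. Choose $n\ge1$ with $t^n\in G_0$. The images of $A_i\cap G_0$ and $A_{i+n}\cap G_0$ are conjugate and commute with each other, so they are abelian. Hence $B=\bigoplus_i(A_i\cap G_0)$ has an abelian normal image, which must be trivial. As $N/B$ is a torsion group, $N\cap G_0$ has trivial image too. The image of $G_0$ is then cyclic, a contradiction. So $G$ is not large.
\end{Ex}

Some restriction on the quotient is needed in Theorem B.

\begin{Ex}
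Take $G=H=\Aut(\F_5)$ and $N=\Inn(\F_5)$. Then $H\cap N=N$ is visible in $N$. But $H$ has property (T) \cite{KNO}, so it is not large.
\end{Ex}

In a right angled Artin group every non-abelian subgroup maps onto $\F_2$ itself \cite{AM}. Extensions do not inherit this, even when the action on the homology of the kernel is trivial.

\begin{Ex}
Let $G=\gen{a,b,s}\rtimes\gen u\cong\F_3\rtimes\Z$, where $u$ commutes with $a$ and $b$, and $usu^{-1}=sw$ with $w=[a,b]$. The subgroup $H=\gen{u,s}$ contains $w$. Thus it contains both $\gen{s,w}\cong\F_2$ and $\gen{u,w}\cong\Z^2$. A two-generated group that maps onto $\F_2$ is free, so $H$ is not virtually solvable and does not map onto $\F_2$. The passage to a finite index subgroup in Theorem A is therefore unavoidable.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture} (with an appendix by I. Agol, D. Groves and J. Manning), Doc. Math. 18 (2013).

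\bibitem{AM} Y. Antol\'in, A. Minasyan, \emph{Tits alternatives for graph products}, J. Reine Angew. Math. 704 (2015).

\bibitem{BMR} G. Baumslag, A. Myasnikov, V. Remeslennikov, \emph{Algebraic geometry over groups I}, J. Algebra 219 (1999).

\bibitem{BFH1} M. Bestvina, M. Feighn, M. Handel, \emph{The Tits alternative for $\Out(F_n)$ I: Dynamics of exponentially-growing automorphisms}, Ann. of Math. 151 (2000).

\bibitem{BFH2} M. Bestvina, M. Feighn, M. Handel, \emph{The Tits alternative for $\Out(F_n)$ II: A Kolchin type theorem}, Ann. of Math. 161 (2005).

\bibitem{BFH3} M. Bestvina, M. Feighn, M. Handel, \emph{Solvable subgroups of $\Out(F_n)$ are virtually abelian}, Geom. Dedicata 104 (2004).

\bibitem{BLM} J. Birman, A. Lubotzky, J. McCarthy, \emph{Abelian and solvable subgroups of the mapping class group}, Duke Math. J. 50 (1983).

\bibitem{Bow} B. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012).

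\bibitem{Bri} E. Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki, Exp. 401, Lecture Notes in Math. 317, Springer, 1973.

\bibitem{But} J. Button, \emph{Large groups of deficiency 1}, Israel J. Math. 167 (2008).

\bibitem{CM} M. Culler, J. Morgan, \emph{Group actions on $\mathbb R$-trees}, Proc. London Math. Soc. 55 (1987).

\bibitem{Dah} F. Dahmani, \emph{Combination of convergence groups}, Geom. Topol. 7 (2003).

\bibitem{DHKT} F. Dahmani, S. Hughes, M. Kudlinska, N. Touikan, \emph{Free-by-cyclic groups are conjugacy separable}, preprint, 2025.

\bibitem{DK} F. Dahmani, S. Krishna M S, \emph{Relative hyperbolicity of hyperbolic-by-cyclic groups}, Groups Geom. Dyn. 17 (2023).

\bibitem{DKM} F. Dahmani, S. Krishna M S, J. P. Mutanguha, \emph{Hyperbolic hyperbolic-by-cyclic groups are cubulable}, Geom. Topol. 29 (2025).

\bibitem{DL} F. Dahmani, R. Li, \emph{Relative hyperbolicity for automorphisms of free products and free groups}, J. Topol. Anal. 14 (2022).

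\bibitem{FR} M. Falk, R. Randell, \emph{The lower central series of a fiber-type arrangement}, Invent. Math. 82 (1985).

\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{Gh} P. Ghosh, \emph{Relative hyperbolicity of free-by-cyclic extensions}, Compos. Math. 159 (2023).

\bibitem{Green} E. Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.

\bibitem{GM} D. Groves, J. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).

\bibitem{GL} V. Guirardel, G. Levitt, \emph{Splittings and automorphisms of relatively hyperbolic groups}, Groups Geom. Dyn. 9 (2015).

\bibitem{HaW} M. Hagen, D. Wise, \emph{Cubulating hyperbolic free-by-cyclic groups: the general case}, Geom. Funct. Anal. 25 (2015).

\bibitem{HW1} F. Haglund, D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

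\bibitem{HW2} F. Haglund, D. Wise, \emph{Coxeter groups are virtually special}, Adv. Math. 224 (2010).

\bibitem{KNO} M. Kaluba, P. Nowak, N. Ozawa, \emph{$\Aut(F_5)$ has property (T)}, Math. Ann. 375 (2019).

\bibitem{LM} C. Leininger, D. Margalit, \emph{Two-generator subgroups of the pure braid group}, Geom. Dedicata 147 (2010).

\bibitem{Lev} G. Levitt, \emph{Counting growth types of automorphisms of free groups}, Geom. Funct. Anal. 19 (2009).

\bibitem{Lub} A. Lubotzky, \emph{Free quotients and the first Betti number of some hyperbolic manifolds}, Transform. Groups 1 (1996).

\bibitem{McC} J. McCarthy, \emph{A ``Tits-alternative'' for subgroups of surface mapping class groups}, Trans. Amer. Math. Soc. 291 (1985).

\bibitem{NV} G. Noskov, E. Vinberg, \emph{Strong Tits alternative for subgroups of Coxeter groups}, J. Lie Theory 12 (2002).

\bibitem{Osin0} D. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).

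\bibitem{Osin1} D. Osin, \emph{Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. 16 (2006).

\bibitem{Osin2} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).

\bibitem{Sela} Z. Sela, \emph{Diophantine geometry over groups I: Makanin--Razborov diagrams}, Publ. Math. IH\'ES 93 (2001).

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Tits} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972).

\bibitem{Wil} H. Wilton, \emph{Hall's theorem for limit groups}, Geom. Funct. Anal. 18 (2008).

\end{thebibliography}

\end{document}
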